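# Covert Capacity Scaling of Wireless Adhoc Networks Below the Cutset Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study covert communication in a wireless adhoc network with about $n$ legitimate nodes (LNs) and $n^\kappa$ warden nodes (WNs), $0<\kappa<1$, who test $l$ channel uses. The path loss exponent satisfies $2<\alpha<3$, the phases change independently in every slot, and the transmitters do not know the current phases. In this regime the cutset value $n^{1-\kappa(\alpha-2)/2}/\sqrt l$ has been reported to be achievable. We show that the capacity is polynomially smaller whenever $l$ grows polynomially in $n$. Our upper bounds allow arbitrary power allocation, relaying and feedback, and they determine the capacity up to a factor $n^{o(1)}$ in the following cases. Against colluding WNs it is $n^{1-\kappa}/\sqrt l$, for every $2<\alpha<3$ if $l\ge n^\kappa$, and for every $l$ if $\alpha\ge5/2$. Against non-colluding WNs it is $n^{1-\kappa/2}/\sqrt l+n^{1-\kappa(\alpha-2)/2}/l$, for every $l$ if $\alpha\ge8/3$. The converse rests on a strong data processing inequality that charges the receivers for pooling weak observations.

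## I. Introduction

In covert communication, the legitimate parties must communicate reliably while a warden remains unable to tell that they are transmitting. Over a single noisy link, only on the order of $\sqrt l$ bits can be hidden in $l$ channel uses [1]–[3].

Cho, Lee, and Tan [4] asked how this square-root law combines with the growth of a large network. They proposed schemes that keep silent near the wardens, and derived cutset bounds under the assumption that all active LNs use the same power. They left open a converse without this assumption, as well as the effect of cooperation among the wardens. The extension to mobile nodes in [5] retains the equal-power assumption.

Without wardens, the scaling laws are attained by multi-hop (MH) [6], hierarchical cooperation (HC) [7], or a hybrid of the two [8]. For $2<\alpha<3$, most of the power that crosses a cut travels over long links, and HC exploits these links through rare, strong bursts. Such bursts are easy to detect, so [4] runs HC at low power instead. The observations that the receivers must pool then consist mostly of noise (see also [10]). The cutset bound cannot tell whether pooling them is worth its cost, because it lets the receivers cooperate for free. Improvements on this bound are known for the relay channel [11], [12], but we know of none that changes the scaling exponent of a random network.

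In this paper we prove such a bound. It holds for all codes, covers colluding wardens, and is tight over a large range of parameters. It also shows that the throughput stated in [4, Theorems 1 and 2] for $2<\alpha<3$ is not achievable.

The proof draws on three lines of work. An interactive protocol extracts only about $\rho^2$ bits from $\rho$-correlated inputs per bit communicated [13], [14]. We need a version of this fact that can be applied repeatedly, and obtain it by comparing three correlations, as Chakrabarti and Regev did for the Gap-Hamming problem [15]. Revealing a noisy copy of a vector to remove its strong correlations is the idea of stochastic localization [16], [17]. Finally, representations by sums of dependent Gaussian vectors are studied in [18]; we construct a causal one directly.

Section II gives the model and Section III states the results. Sections IV and V contain the schemes and the converse, and Section VI lists what remains open.

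## II. Problem Formulation

### A. Network Model

We use the model of [4], rescaled to a square of area $n$. Put $m=n^\kappa$ and $r=\sqrt{n/m}$. The LNs and WNs form independent Poisson processes with densities $1$ and $r^{-2}$, and all locations are known. The LNs are paired at random into sources and destinations. In slot $t$, LN $i$ receives

$$Y_i(t)=\sum_{k\ne i}H_{ik}(t)X_k(t)+\omega_i(t),\qquad |H_{ik}(t)|^2=g_{ik}=d_{ik}^{-\alpha}.$$

Here $d_{ik}$ is the distance, the noise is i.i.d. $\mathcal{CN}(0,1)$, and the phases are uniform and independent over links and slots. The output $Z_w(t)$ of WN $w$ is defined in the same way. Throughout, $2<\alpha<3$. The power limit of [4] becomes $\Theta(n^{\alpha/2})$ per LN; our schemes meet it and our converse does not use it.

The LNs share an unlimited secret key. At the end of slot $t$, every LN learns the entire matrix $\mathbf H(t)$ of gains between LNs. An input $X_k(t)$ may be any function of the node's message, the key, its past outputs and the past matrices.

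### B. Covertness Constraint

The WNs know neither the key nor the phases. Fix $\delta>0$. Covertness against *non-colluding* WNs means, as in [4], that

$$D\big(P_{Z_w^l}\,\big\|\,\mathcal{CN}(0,1)^{\otimes l}\big)\le\delta$$

for every WN $w$ and every window of $l$ consecutive slots. Covertness against *colluding* WNs means that the same bound holds for the joint law of the outputs of all WNs in the window. We assume $l\le n^{O(1)}$.

### C. Goal of This Paper

A common rate is achievable if all but a vanishing fraction of the pairs can use it covertly, with error probability tending to zero as the blocklength $N$ grows. Let $T_{\rm nc}$ and $T_{\rm co}$ be the suprema of the aggregate throughput under the two constraints. We seek their exponents, with high probability (w.h.p.) over the locations and the pairing.

We write $A\lesssim B$ if $A\le B(\log n)^C$, where $C$ depends neither on $n$ nor on the code. A *dyadic* square is obtained by repeatedly quartering the network. A *tile* is a dyadic square of side $r_0\in[r\log n,2r\log n)$. Poisson tail bounds and the union bound give the following facts, which we assume from now on.

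**Lemma 1.** W.h.p., each square of the unit grid contains at most $\log n$ LNs. Each dyadic square of side $a\ge\log n$ contains between $a^2/2$ and $2a^2$ LNs. Each tile contains between $1$ and $8\log^2n$ WNs. At least $n/20$ pairs have their source in the left third of the network and their destination in the right third.

## III. Main Results

**Theorem 1.** For every $\epsilon>0$, w.h.p.,

$$T_{\rm nc}\ge n^{-\epsilon}\left(\frac{n^{1-\kappa/2}}{\sqrt l}+\frac{n^{1-\kappa(\alpha-2)/2}}{l}\right),\qquad T_{\rm co}\ge n^{-\epsilon}\,\frac{n^{1-\kappa}}{\sqrt l}.$$

The terms in $1/\sqrt l$ come from a hybrid scheme with hops of length about $r$. The term in $1/l$ comes from HC with bursts that a WN would notice, but that are so rare that most windows contain none.

The next two theorems are the main contribution. They place no restriction on the code.

**Theorem 2.** Let $\xi=\min\{1/2,\ 2(\alpha-2)/\alpha\}$. For every $\epsilon>0$, w.h.p.,

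$$T_{\rm nc}\le n^{\epsilon}\left(\frac{n^{1-\kappa\xi}}{\sqrt l}+\frac{n^{1-\kappa(\alpha-2)/2}}{l}\right).$$

**Theorem 3.** For every $\epsilon>0$, w.h.p.,

$$T_{\rm co}\le n^{1-\kappa+\epsilon}\left(\frac1{\sqrt l}+\frac{n^{\kappa(5/2-\alpha)}}{l}\right).$$

**Corollary 1.** Up to factors $n^{o(1)}$, the capacities are as follows.

| WNs | Range | Capacity |
|---|---|---|
| colluding | $\alpha\ge5/2$, all $l$ | $n^{1-\kappa}/\sqrt l$ |
| colluding | all $\alpha$, $l\ge n^{\kappa(5-2\alpha)}$ | $n^{1-\kappa}/\sqrt l$ |
| non-colluding | $\alpha\ge8/3$, all $l$ | $n^{1-\kappa/2}/\sqrt l+n^{1-\kappa(\alpha-2)/2}/l$ |
| non-colluding | all $\alpha$, $l\le n^{\kappa(2\xi-\alpha+2)}$ | $n^{1-\kappa(\alpha-2)/2}/l$ |

The throughput stated in [4] is $n^{1-\kappa(\alpha-2)/2-\epsilon}/\sqrt l$. Since $\xi>(\alpha-2)/2$, Theorem 2 excludes it for every $2<\alpha<3$ once $l\ge n^c$ for some $c>0$. The step that fails is [4, Lemma 9]. It reduces the traffic of the collection phase in proportion to the transmit power, although that traffic consists of quantized observations and not of message bits.

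Roughly speaking, covertness keeps the signal-to-noise ratio (SNR) from distance $y$ below $(r/y)^{\alpha-2}$, except in very rare slots. We show that each bit exchanged among the receivers recovers only about this much information from such a signal. Their cooperation is itself limited by covertness, and this gives the loss.

## IV. Achievability

### A. Preservation Region

As in [4] and [9], LNs near a WN stay silent. Divide the network into dyadic *small squares* of side $b\in[r/\log^4n,\ 2r/\log^4n)$. The preservation region is the union of the small squares at distance less than $b$ from a WN.

A row or column of small squares in a tile is *clean* if it avoids this region. By Lemma 1, all but a fraction $O(\log^{-3}n)$ of the rows and columns of each tile are clean. Hence adjacent tiles are joined by a row or column that is clean in both, and within a tile every clean row meets every clean column. We serve the pairs whose two nodes lie in clean rows. The remaining fraction vanishes.

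### B. HC Scheme with Bounded Power

We need the scheme of [7] with control of the instantaneous power. Take dyadic lengths $a_0<\dots<a_h$ with $\log n\le a_0\lesssim1$, $100\le a_j/a_{j-1}\le n^\epsilon$ and $h=O(1/\epsilon)$. A *$j$-block* is a dyadic square of side $a_j$. Let $\mathcal S$ be a set of LNs of which every $j$-block contains either none or at least $a_j^2/4$.

**Lemma 2.** Consider an $h$-block, or two adjacent $h$-blocks. Its nodes in $\mathcal S$ can carry any traffic in which each sends and receives at most $q$ bits per slot, where $q\gtrsim n^{-2\epsilon}$. In every slot, each node has power $\lesssim n^{2\epsilon}a_h^{\alpha-2}$, and the total power is $\lesssim a_h^\alpha$. This remains true under outside interference of power $\lesssim1$, and if all powers are divided by a fixed power of $\log n$.

*Proof.* Let $q_j$ be the rate attainable in all $j$-blocks simultaneously; at the top level, two adjacent blocks count as one. At each level the blocks use 9-TDMA, and an active block radiates total power at most $a_j^\alpha$. The interference from other blocks is then $O(1)$. Direct transmission in turns gives $q_0\gtrsim1$.

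At level $j\ge1$, split each flow evenly among the relays whose $(j-1)$-block is at distance at least $a_j/100$ from those of both endpoints. These relays form a constant fraction of the block, so loads grow by a constant factor.

Each hop carries packets of $M=\lfloor a_{j-1}^2/4\rfloor$ bits. The sender gives one bit to each of $M$ nodes in its $(j-1)$-block, and these transmit the symbols $\pm(a_j^\alpha/M)^{1/2}$ simultaneously. Then $M$ nodes in the receiver's $(j-1)$-block quantize their outputs to precision $1/n$, using $O(\log n)$ bits, and forward them to the receiver.

For bit $k$, the receiver computes $\sum_i\overline{H_{ik}}\,Y_i/|H_{ik}|$. The useful term has magnitude $\gtrsim\sqrt M$. The rest has mean zero and variance $\lesssim M$, because the phases are independent. By Chebyshev's inequality, $\lesssim1$ repetitions give a bit error probability of at most $1/10$, given the past. A binary code of positive rate and relative distance above $1/4$ makes the hop reliable.

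At rate $q_j$, a block sends $O(q_jn^{2\epsilon})$ packets per slot, and each node has a load $\lesssim q_j$ on level $j-1$. Time sharing gives $1/q_j\lesssim n^{2\epsilon}+1/q_{j-1}$, which proves the rate. The power bounds hold by construction. $\square$

### C. Hybrid Scheme with Secret Activation

A *link* is a pair of adjacent small squares outside the preservation region, running Lemma 2 with $a_h=b$. Color the links with $O(1)$ colors so that links of one color are at least $b$ apart. The colors take turns. In each slot, each link $e$ of the current color is active if a fresh key bit $\sigma_e\sim\mathrm{Bern}(\tau)$ equals one. An active link advances its scheme by one slot.

Route each pair horizontally and then vertically through the tiles, along clean rows and columns. A tile meets $\lesssim r\sqrt n$ routes, and a link carries $\gtrsim\tau qb^2$ bits per slot. The throughput is therefore

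$$T\gtrsim\tau\,n^{-2\epsilon}\,r\sqrt n.\tag{1}$$

It remains to choose $\tau$. Let $\mathcal W$ be a single WN or the set of all WNs. Condition on the past of the whole network, and let $u_{we}$ be the power that WN $w$ would receive from link $e$. Since $u_{we}\lesssim(b/d_{we})^\alpha$ with $d_{we}\ge b$, we can divide the powers by a power of $\log n$ so that $\sum_eu_{we}\le1/2$ and $\sum_wu_{we}\le1/2$.

Let $S_w$ be the signal at $w$ and $\pi_w=\sum_eu_{we}\sigma_e$ its power. Let primes denote an independent copy. The $\chi^2$-divergence of the current outputs from noise satisfies

$$1+\chi^2=\mathbb E\,e^{2\mathrm{Re}\sum_wS_w\overline{S'_w}}\le\mathbb E\prod_w(1-\pi_w\pi_w')^{-1}\le\mathbb E\,e^{2\sum_w\pi_w\pi'_w}.$$

The first inequality holds because replacing a uniform phase by a $\mathcal{CN}(0,1)$ variable can only increase the moment generating function.

Put $v_e=\sum_wu_{we}\sum_{e'}u_{we'}$, so that $v_e\le1/4$ and $\sum_ev_e\le|\mathcal W|/4$. Average over $\sigma'$ and then over $\sigma$, using $e^z\le1+2z$ on $[0,1]$. This gives

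$$1+\chi^2\le\mathbb E\,e^{4\tau\sum_ev_e\sigma_e}\le e^{2\tau^2|\mathcal W|}.$$

By the chain rule and convexity, the relative entropy of a window is at most $2l\tau^2|\mathcal W|$. Taking $\tau=\min\{1,\sqrt{\delta/(2l|\mathcal W|)}\}$ in (1) gives both terms in $1/\sqrt l$ of Theorem 1.

### D. Impulsive HC Scheme

Apply Lemma 2 to the whole network, with $\mathcal S$ the nodes in clean rows and with $b$ and $r_0$ as consecutive levels. A WN receives power at most $\pi\lesssim n^{2\epsilon}n^{\alpha/2-1}b^{2-\alpha}\lesssim n^{2\epsilon}m^{(\alpha-2)/2}$.

Activate the network in each slot with probability $\tau=\min\{1,\delta/(l\pi)\}$. By convexity, each slot adds at most $\tau\pi$ to the relative entropy at a WN. The throughput is $\gtrsim\tau qn\gtrsim n^{1-4\epsilon}m^{-(\alpha-2)/2}/l$. Since $\epsilon$ is arbitrary, Theorem 1 follows.

## V. Converse

We prove Theorems 2 and 3 together, with the following parameters. The length $c_y$ is the side of a cell at distance about $y$ from the cut.

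| WNs | $L$ | $\theta$ | $\beta$ | $c_y$ |
|---|---|---|---|---|
| non-colluding | $l$ | $2$ | $\max\{1,\ 2(4-\alpha)/\alpha\}$ | $r(y/r)^{\beta/2}$ |
| colluding | $lm$ | $\alpha-1$ | $1$ | $r$ |

The signal crossing the cut will be split into three parts. The first comes from nodes near the cut or from bursts, and the second is predicted by a genie. Both carry little information. The main task is to show that the receivers can extract little from the third.

### A. A Necessary Condition on the Covertness Constraint

Let $\pi_w=\sum_kg_{wk}|X_k|^2$ be the power at WN $w$ in a given slot.

**Lemma 3.** Suppose the outputs of $W$ WNs in this slot have relative entropy $D$ from noise, and let $\pi$ be the sum of their $\pi_w$. Then $\mathbb E\pi=O(\sqrt{WD}+D)$, and for $h\ge\sqrt W\log^2n$,

$$\mathbb E(\pi-h)_+\le2(1+W/h)\big(D+e^{-(\log^2n)/4}\big).$$

*Proof.* Let $E=\sum_w(|Z_w|^2-1)$, so that $\mathbb E[E\mid X]=\pi$. Under pure noise, $\log\mathbb Ee^{\lambda E}\le\lambda^2W$ for $0\le\lambda\le1/2$. The Donsker–Varadhan inequality gives $\lambda\mathbb E\pi\le D+\lambda^2W$, and optimizing $\lambda$ proves the first claim. For the second, apply the same inequality to $\lambda(E-h)_+$ with $\lambda=\min\{1/2,h/(2W)\}$. Under noise, its exponential has mean at most $1+e^{-\lambda h/2}$. Jensen's inequality finishes the proof. $\square$

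Choose one WN in each tile. The total power transmitted in the tile is at most $(2r_0)^\alpha\pi_w$. Call a dyadic square of $W$ tiles *loud* in a slot if its total power exceeds $2(2r_0)^\alpha h$, where $h=W^{\theta/2}\log^2n$. The power of a loud square is then at most $2(2r_0)^\alpha(\pi-h)_+$.

Let $P_k$ be the time average of $\mathbb E|X_k|^2$. Let $P'_k$ be the same average, counting only slots in which $k$ lies in a loud square. Relative entropy from a product law is superadditive over slots and over disjoint groups of WNs. Lemma 3 therefore gives

$$\sum_kP_k\lesssim\frac{r^\alpha m}{\sqrt L},\qquad\sum_kP_k'\lesssim\begin{cases}r^\alpha m/l,&\text{non-colluding},\\ r^\alpha m^{(3-\alpha)/2}/l,&\text{colluding}.\end{cases}\tag{2}$$

In the non-colluding case we apply the lemma to single WNs and use $(\pi-W\log^2n)_+\le\sum_w(\pi_w-\log^2n)_+$. In the colluding case we apply it to the squares of each size.

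### B. Partition of the Network

Fix a small $\epsilon>0$, and put $y_0=rn^{2\epsilon/(\alpha-2)}$. Draw a vertical cut uniformly from the middle third of the network. For $y=y_0,2y_0,4y_0,\dots$, *slab $y$* consists of the points to the right of the cut at distance in $[y/2,y)$, except that slab $y_0$ extends to the cut. Divide slab $y$ into square *cells* of side $c_y$, rounded to divide $y/2$, with a uniform vertical offset. The *parties* are the cells and the whole left side.

Very close nodes must not be separated. Join LNs at distance less than $1/(10\log n)$. By Lemma 1, each resulting cluster has diameter at most $1$. Assign each cluster to the party containing a fixed representative of it. Let $\Delta_k$ be one plus the distance from the representative of $k$ to the boundary of its cell, or to the cut if it is on the left.

Write $i\nsim k$ if $i$ and $k$ belong to different parties. Then

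$$i\nsim k\ \Longrightarrow\ d_{ik}\gtrsim\max\{\Delta_i,\Delta_k\}.\tag{3}$$

Over the random partition, the probability that $k$ is on the left with $\Delta_k\le x$ is $O(x/\sqrt n)$. The probability that it is in slab $y$ with $\Delta_k\le x$ is $O\big((y/\sqrt n)\min\{1,x/c_y\}\big)$. Since $2<\alpha<3$, summation gives

$$\mathbb E\big[\Delta_k^{2-\alpha}\mathbf 1\{k\in\text{slab }y\}\big]+\mathbb E\sum_{i\in\text{slab }y,\ i\nsim k}g_{ik}\ \lesssim\ \frac y{\sqrt n}\,c_y^{2-\alpha}.\tag{4}$$

We fix the partition until Section V-F.

### C. An Enhanced Network

We now generate the signals of the given code in a different way, without changing their joint law. Each party simulates its own nodes. Put $J=\lceil1/\epsilon\rceil$, and multiply the gains by a constant so that the LN noise has variance $J+2$.

The *public history* $\mathcal P_t$ contains the key and the messages of the sources on the right. It also contains, up to slot $t$, the matrices $\mathbf H$ and the variables $G,\Psi,\Phi,\tilde U,V$ defined below.

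Complex Brownian motions have variance one per unit time. We use the innovation theorem [19, Theorem 7.12] in the following form. Suppose $dO=h_u\,du+dz_u$, where $h$ is square integrable and the Brownian motion $z$ is independent of $h$ and of a $\sigma$-field $\mathcal G$. Then $O-\int\mathbb E[h_u\mid\mathcal G,O_{[0,u]}]\,du$ is a Brownian motion independent of $\mathcal G$.

*1) Splitting the left inputs.* Write them as $X^{\rm hi}+X^{\rm lo}$. A left node contributes to $X^{\rm hi}$ if $\Delta_k<y_0$, or if it lies in a square that the left nodes alone make loud. Otherwise it contributes to $X^{\rm lo}$.

Thus $X^{\rm lo}$ lies in the convex set of vectors that vanish where $\Delta_k<y_0$ and make no square loud. For any vector $X$ in this set and any $i$ in slab $y$, summing over dyadic distances gives

$$\sum_kg_{ik}|X_k|^2\lesssim(y/r)^{\theta-\alpha}.\tag{5}$$

*2) The genie.* For left nodes with $\Delta_k\ge y_0$, put $s_k=r^{2-\alpha}(\Delta_k/r)^{\beta-2}$ and $\Lambda=\mathrm{diag}(\sqrt{s_k})$. In slot $t$ the genie publishes the path $G_u=u\Lambda X^{\rm lo}(t)+\zeta_u$, $u\in[0,1]$, where $\zeta$ is a fresh Brownian motion. Define

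$$\bar X(t)=\int_0^1\mathbb E[X^{\rm lo}(t)\mid\mathcal P_{t-1},G_{[0,u]}]\,du,\qquad X^\perp=X^{\rm lo}-\bar X.$$

By convexity, (5) holds for $\bar X$, and hence for $X^\perp$. By the innovation theorem,

$$\Lambda X^\perp(t)=\nu(t)-\zeta_1(t),\tag{6}$$

where $\nu(t)=G_1-\Lambda\bar X(t)$ is standard Gaussian and independent of $\mathcal P_{t-1}$. Note that $X^\perp(t)$ is independent of $\mathbf H(t)$.

*3) The blackboard.* Let $A(t)$ have entries $H_{ik}(t)\Delta_k^{\alpha/2-1}$ for $i\nsim k$, and zero otherwise. Put $\Gamma(t)=1+\|A(t)\|^2$. By (3), all row and column sums of $|A_{ik}|^2$ are $\lesssim1$. If $v$ bounds these sums, the tail bound for matrix Rademacher series [20] gives $\Pr[\|A\|\ge z]\le O(n)e^{-z^2/(2v)}$. Hence $\mathbb E\Gamma\lesssim1$.

Let $U_k=X_k$ on the right and $U_k=X_k^{\rm hi}$ on the left. Each party publishes

$$\tilde U_k=\sqrt\Gamma\,\Delta_k^{1-\alpha/2}U_k+\mathcal{CN}(0,1)$$

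for its nodes. The left party does so directly. A cell $B$ does so by exact channel simulation [21]. There is a public random codebook $\Psi_B(t)$, independent of the input, from which the cell selects a codeword with the required conditional law. The index $\Phi_B(t)$ has entropy at most $I+\log(I+1)+4$ bits, where $I$ is the mutual information across the simulated channel. Hence

$$H(\Phi_B(t))\lesssim\sum_{k\in B}\Delta_k^{2-\alpha}\,\mathbb E|X_k(t)|^2+O(1).\tag{7}$$

The additive constant can be dropped. Indeed, apply the whole argument to $K$ independent copies of the code run side by side, with a separate $\Gamma$ for each copy and one index per cell and slot. All other terms in the final bound are multiplied by $K$, and we let $K\to\infty$.

Let $\mathsf M$ be the messages sent from left to right. As a final index $\Phi_B(N+1)$, each cell writes its estimates of the parts of $\mathsf M$ addressed to it.

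*4) The hub.* A hub computes $A\tilde U/\sqrt\Gamma$ and adds independent Gaussian noise of covariance $\mathrm{Id}-AA^*/\Gamma$. Coordinate $i$ of the result is $\sum_{k\nsim i}H_{ik}U_k$ plus white noise of variance one. For $i$ on the right, the hub also adds $\sum_kH_{ik}\bar X_k$. It publishes the resulting vector $V(t)$.

The true output of a left node is $V_i$, plus the signals of its own party, plus fresh noise of variance $J+1$. For a right node one must also add the *residual signal*

$$S_i(t)=\sum_kH_{ik}(t)X_k^\perp(t).$$

A cell now affects the rest of the network only through its indices. For a cell $B$ in slab $y$, define

$$\mathcal R_B=\sum_tH(\Phi_B(t))+N\sum_{i\in B}\sum_{k\notin B}g_{ik}P_k,\qquad\lambda_B=(y/r)^{\theta-\alpha}+\max_k\frac1{s_k}\sum_{i\in B}g_{ik}.$$

The second term of $\lambda_B$ is $\lesssim(c_y/r)^2(y/r)^{2-\beta-\alpha}$. With our parameters this gives

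$$\lambda_B\lesssim(y/r)^{\theta-\alpha}\le n^{-2\epsilon}.\tag{8}$$

### D. Gaussian Decomposition of the Residual Signal

Fix a cell $B$, and put $\eta=n^\epsilon\lambda_B$. By (8), $\eta\le1/16$ for large $n$. We show that the residual signal at $B$, after adding a little noise, is a sum of $J$ weak white Gaussian vectors and a small remainder.

In slot $t$, run through the nodes $i\in B$ one at a time, giving each a unit interval of continuous time. On the interval of $i$, put $\hat S^{(0)}_u=S_i(t)$. For $j=1,\dots,J$ in turn, take a fresh Brownian motion $z^{(j)}$ and define

$$dO^{(j)}_u=\hat S_u^{(j-1)}du+\sqrt\eta\,dz_u^{(j)},\qquad\hat S^{(j)}_u=\mathbb E\big[S_i(t)\mid\mathcal F^j_{t-1},\mathbf H(t),O^{(j)}(t)\text{ up to }u\big].$$

Here $\mathcal F^j_t$ is generated by $\mathcal P_t$ and the paths $O^{(j)},\dots,O^{(J)}$ up to slot $t$.

By the tower property, $\hat S^{(j)}_u$ is also the conditional expectation of $\hat S^{(j-1)}_u$. The innovation theorem shows that $(O^{(j)}-\int\hat S^{(j)})/\sqrt\eta$ is a Brownian motion independent of $(\mathcal F^j_{t-1},\mathbf H(t))$. Let $x^{(j)}(t)$ be the vector of its increments over the intervals of the nodes. Define $z^{(j)}(t)$ likewise, and let $S^{(j)}(t)$ be the vector of integrals of $\hat S^{(j)}$. Then $S^{(0)}=S$ and

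$$S^{(j-1)}+\sqrt\eta\,z^{(j)}=\sqrt\eta\,x^{(j)}+S^{(j)}.\tag{9}$$

Let $E_j=\sum_t\int\mathbb E|\hat S_u^{(j)}|^2du$. By Jensen's inequality, $\mathbb E\|S^{(j)}\|^2\le E_j\le E_0\lesssim\mathcal R_B$.

**Lemma 4.** $E_J\lesssim\lambda_B\mathcal R_B$.

*Proof.* Fix $j\ge1$. Let $O^t$ denote the paths $O^{(j)},\dots,O^{(J)}$ up to slot $t$, and let $\mathcal G_t=(\mathcal P_{t-1},\mathbf H(t))$. Put $e_t=\eta^{-1}\int\mathbb E|\hat S^{(j-1)}_u|^2du$, integrated over slot $t$.

Given its drift, $O^{(j)}(t)$ has mean relative entropy $e_t$ from pure noise. The later paths of the slot are generated from it, from $(\mathcal G_t,O^{t-1})$, and from fresh noise. So, given $(\mathcal G_t,O^{t-1})$, the new paths carry at most $e_t$ nats about anything independent of their noise. The same holds for each node's interval separately.

*Step 1: the paths say little about $X^\perp$.* Let $\Omega_t$ consist of $\mathcal P_t$ and all variables of the other parties up to slot $t$. Put $u_t=I(\Omega_t;O^t\mid\mathcal P_t)$. Apart from $\Phi_B(t)$, the new part of $\Omega_t$ is generated from $\Omega_{t-1}$ and fresh randomness. Hence

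$$u_t+I(\mathcal P_t;O^t\mid\mathcal G_t)=I(\Omega_t;O^t\mid\mathcal G_t)\le u_{t-1}+H(\Phi_B(t))+e_t.$$

Summing gives $\sum_tI(\mathcal P_t;O^t\mid\mathcal G_t)\le\mathcal R_B+E_{j-1}/\eta$.

For a standard complex Gaussian vector, the mean squared norm of a conditional expectation is at most the corresponding mutual information. Apply this to the two terms of (6). The vector $\nu(t)$ is a function of $\mathcal P_t$ and is standard given $\mathcal G_t$. The vector $\zeta_1(t)$ is standard given $(\mathcal G_t,O^{t-1})$. We obtain

$$\sum_t\mathbb E\big\|\mathbb E[\Lambda X^\perp(t)\mid\mathcal G_t,O^t]\big\|^2\le2\mathcal R_B+4E_{j-1}/\eta.\tag{10}$$

*Step 2: the start of an interval.* At the start of the interval of $i$, row $i$ of $\mathbf H(t)$ is independent of $X^\perp(t)$ and of the paths observed so far. Let $\hat X$ be the conditional mean of $X^\perp(t)$ at that moment. It does not depend on row $i$, so the initial value of $\hat S^{(j)}$ has second moment $\sum_kg_{ik}\mathbb E|\hat X_k|^2$. By Jensen's inequality, the sum of these moments over $i$ and $t$ is at most $\lambda_B$ times (10).

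*Step 3: within an interval.* Here $\hat S^{(j)}$ is a martingale, so it suffices to add the second moment of its total increment. By (5), $v=\sum_kg_{ik}|X^\perp_k|^2$ never exceeds some $\bar v\lesssim\lambda_B$. Given $X^\perp$, the signal $S_i$ is sub-Gaussian with variance $v$.

Truncate $S_i$ at $|S_i|^2\le\bar v\log^2n$. By Hoeffding's inequality, the discarded part has second moment at most $n^{-1}\mathbb Ev$. By Pinsker's inequality, the increment of the conditional mean of the bounded part has second moment at most $2\bar v\log^2n$ times the information gained in the interval. These information terms sum to at most $E_{j-1}/\eta$.

The three steps give

$$E_j\lesssim\lambda_B\mathcal R_B+n^{-\epsilon}E_{j-1}+n^{-1}E_0.$$

Iterate $J$ times, and use $n^{-\epsilon J}\le n^{-1}\le\lambda_B$. $\square$

### E. Removing the Residual Signal from a Cell

The following inequality is proved in the Appendix.

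**Lemma 5.** Let $\gamma$ be the standard Gaussian measure on $\mathbb R^d$. Let $\phi:\mathbb R^d\to[0,1]$ be measurable and not almost everywhere zero, and let $D(\mu\|\gamma)<\infty$. With $z\sim\gamma$, put

$$f(\rho)=\int\log\mathbb E\,\phi\big(\rho x+\sqrt{1-\rho^2}\,z\big)\,d\mu(x).$$

Then, for $0<\rho\le1/4$,

$$2f(\rho)-f(0)-f(2\rho)\le20\rho^2\big(D(\mu\|\gamma)-f(\rho)\big).$$

Give the cell private white noises $\omega^{(1)},\dots,\omega^{(J)}$ of variance $1-\eta$, and $\omega^{(J+1)}$ of variance one. Define

$$Y^{(j)}=S^{(J)}+\omega^{(J+1)}+\sum_{j'>j}^J\big(\sqrt\eta\,x^{(j')}+\omega^{(j')}\big),\qquad0\le j\le J.$$

By (9), $Y^{(j)}$ is $S^{(j)}$ plus fresh white noise of variance $J+1-j$. We may therefore feed the cell with $V_B$ and $Y^{(0)}$. The *record* consists of all variables of the enhanced network, including the paths $O^{(j)}$, except the private noises and internal variables of the cells.

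Let $p(s,v)$ be the probability that the cell writes the observed index sequence when it is fed the observed $V_B$ and, in place of $Y^{(0)}$, the sequence $s$ plus white noise of variance $v$. The factor that the cell contributes to the law of the record is

$$p_B=p\Big(S^{(J)}+\sqrt\eta\sum_jx^{(j)},\ J(1-\eta)+1\Big).$$

Without the residual signal it would be $q_B=p(0,J+1)$.

**Lemma 6.** $\mathbb E\log(p_B/q_B)\lesssim n^\epsilon\lambda_B\mathcal R_B$.

*Proof.* Put $\rho=\sqrt\eta$. We remove the vectors $x^{(j)}$ one at a time. Define

$$p_j=p\Big(Y^{(j)}+\rho\sum_{j'\le j}x^{(j')},\ j(1-\eta)\Big),\qquad q_j=p(Y^{(j)},j),\qquad D_j=\mathbb E\log\frac{p_j}{q_j}.$$

The cell acts on the rest only through its indices. So $p_j$ is the product of the true conditional probabilities of the $\Phi_B(t)$, given the past of the record and of $Y^{(j)}$. It follows that $D_j$ is a relative entropy and that $-\mathbb E\log p_j\le\mathcal R_B$. Also $D_0=0$.

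Fix $j\ge1$, and let $F(\varrho)=\mathbb E\log p(Y^{(j)}+\varrho x^{(j)},\,j-\varrho^2)$. Then $F(0)=\mathbb E\log q_j$. Averaging over $\omega^{(j)}$ turns $p_{j-1}$ into $p_j$, and turns $q_{j-1}$ into $p(Y^{(j)}+\rho x^{(j)},j-\eta)$. Data processing and the nonnegativity of relative entropy give, respectively,

$$\mathbb E\log p_j-F(\rho)\le D_{j-1},\qquad F(2\rho)\le\mathbb E\log p_j.\tag{11}$$

Let $\mathcal C$ consist of $\mathbf H$, $\Psi_B$, the key, the cell's own messages, $\Phi_B$, $V_B$ and $Y^{(j)}$. Apply Lemma 5 conditionally on $\mathcal C$, identifying complex vectors with real ones. Take $\phi=p(Y^{(j)}+\cdot\,,j-1)$, and let $\mu$ be the conditional law of $x^{(j)}$. Since $x^{(j)}$ is white, the mean of $D(\mu\|\gamma)$ is $I_j=I(x^{(j)};\mathcal C)$. With (11) we obtain

$$\begin{aligned}D_j&\le D_{j-1}+F(\rho)-F(0)\\&\le D_{j-1}+F(2\rho)-F(\rho)+20\eta\big(I_j-F(\rho)\big)\\&\le2D_{j-1}+20\eta\,(I_j+\mathcal R_B+D_{j-1}).\end{aligned}\tag{12}$$

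Next we show that $I_j\lesssim\mathcal R_B$. It is at most the relative entropy from a reference law in which $x^{(j)}$, $V_B$ and $Y^{(j)}$ are pure noise and the indices are independent with their true marginals. Expand this by the chain rule, in the order $x^{(j)}(t),\Phi_B(t),V_B(t),Y^{(j)}(t)$.

- The indices contribute at most $\sum_tH(\Phi_B(t))$.
- The terms for $V_B$ and $Y^{(j)}$ contribute at most their signal energies, which are $\lesssim\mathcal R_B$. The noise in $V_B$ is independent of $(\Psi_B,\Phi_B(t))$ because the block $A_{BB}$ is zero.
- The vector $x^{(j)}(t)$ is standard given $(\mathcal F^j_{t-1},\mathbf H(t))$, and the earlier variables are functions of $\mathcal F^j_{t-1}$ and the private noises $\omega$. So these terms sum to at most $I(\omega;\mathcal F^j_N)$. This is at most $\sum_tH(\Phi_B(t))$, since $\omega$ affects the record only through $\Phi_B$.

As $J$ is a constant, (12) now gives $D_J\lesssim\eta\mathcal R_B$. Finally, replacing $Y^{(J)}=S^{(J)}+\omega^{(J+1)}$ by pure noise adds at most $E_J$ to the relative entropy. Averaging over $Y^{(J)}$ gives $\mathbb E\log(p_B/q_B)\le D_J+E_J$, and Lemma 4 completes the proof. $\square$

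### F. Proof of Theorems 2 and 3

Let $\mathsf P$ be the law of the record. It is the product of the factors $p_B$ and of the kernels that generate the other variables. Define $\mathsf Q$ by replacing every $p_B$ by $q_B$, and by drawing $G$ and the left party's $\tilde U$ as pure noise.

Under $\mathsf Q$, the public history is generated without reference to the left party. The estimates $\hat{\mathsf M}$ are then independent of $\mathsf M$. By data processing and Lemma 6,

$$I(\mathsf M;\hat{\mathsf M})\le D(\mathsf P\|\mathsf Q)\lesssim N\sum_{k\text{ left}}\big(s_kP_k+\Delta_k^{2-\alpha}P_k^{\rm hi}\big)+n^\epsilon\sum_B\lambda_B\mathcal R_B.\tag{13}$$

Here $s_k=0$ and $P^{\rm hi}_k=P_k$ if $\Delta_k<y_0$, and $P_k^{\rm hi}\le P'_k$ otherwise.

By (8), the final indices contribute $o(H(\mathsf M))$ to (13), and this term can be moved to the left side. By Lemma 1 and Fano's inequality, what remains there is at least a constant times $NT$, where $T$ is the throughput.

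Now divide by $N$ and average over the partition. Put $T_1=r\sqrt n/\sqrt L$. By (2), $\sum_kP_k/\sqrt n\lesssim T_1r^{\alpha-3}$. There are four contributions.

1. The genie contributes $\lesssim T_1\int_1^{\sqrt m}u^{\beta-2}du\lesssim T_1m^{(\beta-1)/2}$.
2. The nodes near the cut contribute $\lesssim T_1(y_0/r)^{3-\alpha}=T_1n^{O(\epsilon)}$.
3. The loud squares contribute $\lesssim n^{1-\alpha/2}\sum_kP'_k$. By (2), this is $\lesssim n\,m^{-(\alpha-2)/2}/l$ for non-colluding WNs, and $\lesssim r^2m^{5/2-\alpha}/l$ for colluding WNs.
4. By (4), (7) and (8), slab $y$ contributes
$$\lesssim n^\epsilon\,T_1\,(y/r)^{1+\theta-\alpha}(c_y/r)^{2-\alpha}\le n^\epsilon\,T_1\,(y/r)^{\beta-1}.$$
In the non-colluding case the last inequality is $\beta\ge2(4-\alpha)/\alpha$. In the colluding case it is an equality. There are $O(\log n)$ slabs, and $y/r=O(\sqrt m)$.

The first, second and fourth contributions total at most $n^{O(\epsilon)}T_1m^{(\beta-1)/2}$. The quantity $T_1m^{(\beta-1)/2}$ equals $n^{1-\kappa\xi}/\sqrt l$ for non-colluding WNs and $n^{1-\kappa}/\sqrt l$ for colluding WNs. Adding the third contribution proves both theorems, since $\epsilon$ is arbitrary. $\square$

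## VI. Conclusion and Future Work

For $2<\alpha<3$, covertness limits not only the power that crosses a cut, but also the ability of the receivers to use it. Accounting for this gives upper bounds polynomially below the cutset bound. In the ranges of Corollary 1 they give the capacity exponent, without assumptions on the code.

The following questions are not settled here.

- Our bounds do not meet for non-colluding WNs with $\alpha<8/3$ and $l>n^{\kappa(2\xi-\alpha+2)}$, or for colluding WNs with $\alpha<5/2$ and $l<n^{\kappa(5-2\alpha)}$. One possible source of slack is (7), which bounds the cooperation between cells by a cutset argument.
- Step 2 of Lemma 4 uses that the current phases are independent of the inputs. The converse makes no claim for slow fading, or for transmitters that know the current phases.
- We have not treated $\kappa\ge1$.

## Appendix: Proof of Lemma 5

Write $\mathcal T_\rho\phi(x)=\mathbb E\phi(\rho x+\sqrt{1-\rho^2}z)$. We may assume that $\phi$ and $d\mu/d\gamma$ are smooth, have bounded derivatives, and lie between positive constants. Indeed, first replace $\phi$ by $\varepsilon+(1-\varepsilon)\mathcal T_{1-\varepsilon}\phi$. Dominated convergence applies, since $|\log\mathcal T_\rho\phi(x)|=O(1+|x|^2)$ and $\mu$ has a finite second moment. Then truncate and smooth $d\mu/d\gamma$.

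Fix $\rho\le1/2$, and put $v=1-\rho^2$ and $u(\rho)=D(\mu\|\gamma)-f(\rho)$. Let $(x,y)\sim\gamma_\rho$ be standard Gaussian vectors with correlation $\rho$. Put $\psi=(d\mu/d\gamma)/\mathcal T_\rho\phi$. Then $\nu=\psi(x)\phi(y)\gamma_\rho$ is a probability measure with first marginal $\mu$.

Let $D=D(\nu\|\gamma_\rho)$, and let $D_1,D_2$ be the relative entropies of the two marginals from $\gamma$. Then $f(\rho)=\mathbb E_\nu\log\phi-(D-D_1)$. The Donsker–Varadhan inequality gives $f(0)\ge\mathbb E_\nu\log\phi-D_2$. Since $\phi\le1$, we conclude that

$$D\le u(\rho),\qquad f(\rho)-f(0)\le D_1+D_2-D.\tag{14}$$

We bound the last expression by a continuous analogue of the tensorization in [13], [14]. Realize $(x,y)=(x_1,y_1)$ using Brownian motions with correlation $\rho$. Given $(x_1-x_t,\ y_t)$, the vectors $x$ and $y$ are independent. With $\mathcal H$ the heat semigroup, the conditional means of $\psi(x)$ and $\phi(y)$ are

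$$A_t=(\mathcal H_{vt}\psi)(x_1-x_t+\rho y_t),\qquad B_t=(\mathcal H_{v(1-t)}\phi)\big(y_t+\rho(x_1-x_t)\big).$$

The two arguments have variances $1-vt$ and $1-v(1-t)$, and constant covariance $\rho$. The heat equation therefore gives

$$\frac d{dt}\mathbb E[A_tB_t\log A_t]=-\frac v2\,\mathbb E\frac{B_t|\nabla A_t|^2}{A_t},\qquad\frac d{dt}\mathbb E[A_tB_t\log B_t]=\frac v2\,\mathbb E\frac{A_t|\nabla B_t|^2}{B_t}.$$

Let $I_A$ and $I_B$ be the integrals over $[0,1]$ of the two expectations on the right. Evaluating the endpoints gives

$$D-D_2=\tfrac v2I_A,\qquad D-D_1=\tfrac v2I_B.\tag{15}$$

Next let $h_t=\mathcal H_t(d\mu/d\gamma)$. As a function of $x_1-x_t$, it is the average of $A_tB_t$ over $y_t$. So $\nabla h_t$ is the average of $B_t\nabla A_t+\rho A_t\nabla B_t$. De Bruijn's identity and the Cauchy–Schwarz inequality give

$$D_1=\frac12\int_0^1\mathbb E\frac{|\nabla h_t|^2}{h_t}\,dt\le\frac12I_A+\frac{\rho^2}2I_B+\rho\int_0^1\mathbb E\langle\nabla A_t,\nabla B_t\rangle\,dt.$$

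By conditional independence, the last expectation equals $\mathbb E\langle\nabla\psi(x),\nabla\phi(y)\rangle$ for every $t$. By Gaussian integration by parts, this equals $\int\psi\,\partial_\rho\mathcal T_\rho\phi\,d\gamma=f'(\rho)$. Combining with (14) and (15),

$$f(\rho)-f(0)\le\rho f'(\rho)+\frac{\rho^2}2(I_A+I_B)\le\rho f'(\rho)+3\rho^2u(\rho).$$

Thus $(f(\rho)-f(0))/\rho$ has derivative at least $-3u(\rho)$ on $(0,1/2]$. Now fix $\rho\le1/4$, and let $U$ be the maximum of $u$ on $[\rho,2\rho]$. For $\rho'$ in this interval,

$$f(\rho')-f(0)\ge\frac{\rho'}\rho\big(f(\rho)-f(0)\big)-6\rho^2U.\tag{16}$$

Since $u\ge0$, this implies $U\le2u(\rho)+6\rho^2U$, and so $U\le\frac{16}5u(\rho)$. Taking $\rho'=2\rho$ in (16) proves the lemma. $\square$
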